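\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\ad}{ad}
\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\jH}{\langle H\rangle}
\newcommand{\sB}{\mathsf B}
\newcommand{\sff}{\mathsf f}

\title{Optimal fractal remainders for the scattering phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a manifold of dimension $n+1$ which is Euclidean outside a compact set, Dyatlov and Guillarmou bounded the remainder in the expansion of the scattering phase by the volume of the geodesics trapped for a logarithmic time. We show that this time can be adapted to the expansion rate of each geodesic, and that it can be doubled when the trapped set is hyperbolic. For a hyperbolic trapped set of dimension $2\delta+1$, on a surface or in curvature $-1$, the remainder is $\mc O(z^{2\delta-n+}+1)$. Examples in every dimension show that the factor $2$ is optimal. Without hyperbolicity, no factor larger than $1$ is possible.
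\end{abstract}

\maketitle
\addtocounter{section}{1}

The \emph{scattering phase} $s(z)$ replaces the eigenvalue counting function on a manifold with a Euclidean end. The remainder in its high energy expansion is governed by the geodesics which do not escape. Dyatlov and Guillarmou \cite{DG1} estimated it by $z^n$ times the volume of the set of geodesics trapped for time $\Lambda_0^{-1}\log z$, where $\Lambda_0$ exceeds the maximal expansion rate. If the curvature is $-1$ near a trapped set of dimension $2\delta+1$, this gives $\mc O(z^{\delta+})$.

We first lengthen this time. For hyperbolic trapping, the power saved over the general bound $\mc O(z^n)$ is doubled, until the remainder becomes bounded. We then construct metrics which show that the new exponent cannot be lowered.

\subsection{Upper bounds}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n+1\geq2$, with a compact set $N$ such that $M\setminus N$ is isometric to $\{m\in\rr^{n+1}:|m|>R_0\}$. Let $\Delta_g\geq0$ be its Laplacian and $\Delta_0$ the Laplacian of $\rr^{n+1}$. The function $s\in C^\infty(0,\infty)$ is determined up to a constant by
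\[
\int_0^\infty\phi(z)s'(z)\,dz=\Tr_{\rm bb}\big(\phi(\sqrt{\Delta_0})-\phi(\sqrt{\Delta_g})\big),
\]
where $\Tr_{\rm bb}$ is the black-box trace, as in \cite{DG1}. We write $g^t$ for the geodesic flow on $S^*M$, $\mu_L$ for the Liouville measure, and $K\subset S^*M$ for the \emph{trapped set}, the union of the bounded orbits.

We allow time to be measured by any smooth function $\la>0$ on $S^*M$. With $\la_t(\rho)=\int_0^t\la(g^s\rho)\,ds$, put
\begin{align*}
\Lambda_\la&:=\inf\Big\{\Lambda>0:\sup_{\rho\in K,\,t\geq0}e^{-\Lambda\la_t(\rho)}\|dg^t(\rho)\|<\infty\Big\},\\
\mc T_\la(u)&:=\{\rho\in S^*N: g^t\rho\in S^*N\text{ for some $t$ with }\la_t(\rho)=u\}.
\end{align*}
For $\la\equiv1$ these are the maximal expansion rate $\Lambda_{\max}$ and the set $\mc T(u)$ of \cite{DG1}. The set $K$ is \emph{hyperbolic} if over it $TS^*M$ is the sum of the flow direction and of continuous invariant subbundles $E^s$, $E^u$ which are exponentially contracted by $dg^t$ and $dg^{-t}$ respectively.

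\begin{theo}\label{t:upper}
Let $\la$ be as above and $\Lambda_0>\Lambda_\la$. There are coefficients $c_j$ such that the following holds as $z\to\infty$.\\
1) For any trapped set and all $L\in\mathbb N$,
\begin{equation}\label{e:general}
s(z)=\sum_{j=0}^Lc_jz^{n+1-j}+\mc O\big(z^n\mu_L(\mc T_\la(\Lambda_0^{-1}\log z))\big)+\mc O(z^{n-L}).
\end{equation}
2) If $K$ is hyperbolic, then
\begin{equation}\label{e:double}
s(z)=\sum_{j=0}^nc_jz^{n+1-j}+\mc O\big(z^n\mu_L(\mc T_\la(2\Lambda_0^{-1}\log z))\big)+\mc O(1).
\end{equation}
\end{theo}

The case $\la\equiv1$ of part 1) is \cite[Theorem~1]{DG1}. The freedom to choose $\la$ is useful when the expansion rate varies over $K$. Part 2) is our main estimate.

Suppose that $K\neq\emptyset$ is hyperbolic. Let $J^u=-\pl_t\det(dg^t|_{E^u})|_{t=0}$ and let $P(J^u)$ be its topological pressure. Young's formula for the escape rate \cite[Theorem~4]{Yo2}, applied to the reparametrized flow, and Abramov's formula give
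\begin{equation}\label{e:escape}
\mu_L(\mc T_\la(t))=e^{-\beta_\la t+o(t)},\qquad
\beta_\la=\inf_\mu\frac{-\int J^u\,d\mu-h_\mu(g^1)}{\int\la\,d\mu},
\end{equation}
where $\mu$ runs over the ergodic invariant probability measures on $K$. Thus $\beta_1=-P(J^u)$, and $\beta_\la>0$ by \cite[Theorem~5]{BoRu}.

\begin{cor}\label{c:dim}
If $K\neq\emptyset$ is hyperbolic and $\Lambda_0>\Lambda_{\max}$, then
\[
s(z)=\sum_{j=0}^nc_jz^{n+1-j}+\mc O\big(z^{n+2P(J^u)/\Lambda_0}+1\big).
\]
Assume in addition that $n=1$, or that $g$ has curvature $-1$ near $K$. If $\dim_HK=2\delta+1$, then the remainder is $\mc O(z^{2\delta-n+}+1)$.
\end{cor}

\subsection{Optimality}

Neither of the two times in Theorem~\ref{t:upper} can be multiplied by a constant larger than $1$.

\begin{theo}\label{t:lower}
Let $n\geq1$.\\
1) For all $\delta\in(n/2,n)$ and $\eps>0$ there is a smooth metric on $\rr^{n+1}$, Euclidean outside a compact set, with hyperbolic trapped set, such that
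\[
|\dim_HK-(2\delta+1)|<\eps,\qquad |n+P(J^u)/\Lambda_{\max}-\delta|<\eps,
\]
and $s(z)-Q(z)$ is not $\mc O(z^{2\delta-n-\eps})$ for any polynomial $Q$.\\
2) There is a manifold as in Theorem~\ref{t:upper} with $\Lambda_{\max}=1$ and $\mu_L(\mc T(t))=\mc O(e^{-t})$, such that $s(z)-Q(z)$ is not $o(z^{n-1})$ for any polynomial $Q$.
\end{theo}

For $n\geq2$, part 2) shows that \eqref{e:double} fails without hyperbolicity. For $n=1$ it shows that the term $\mc O(1)$ is needed. In particular $\max(2\delta-1,0)$ is the best exponent for surfaces with hyperbolic trapping. The two theorems match only up to a factor $z^\eps$. Our examples have variable curvature, and we make no claim of sharpness in curvature $-1$.

\subsection{Previous results}

The remainder $\mc O(z^n)$ for general trapping goes back to Melrose \cite{Me} and Robert \cite{Ro}; see \cite{DG1} for the history. The estimate of \cite{DG1} combines Robert's commutator method, which we also use, with the local Weyl law of \cite{DG2}. We know of no later improvement of it.

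The exponent $2\delta-n$ is known in a different problem. Dyatlov \cite{Dy} showed that a convex co-compact hyperbolic manifold has $\mc O(z^{2\delta-n+2\nu+})$ resonances in a box of unit width and depth $\nu$ at frequency $z$. For hyperbolic surfaces this was refined by Cunningham \cite{Cu} and Soares \cite{So}. Weaker bounds of this type were proved by Dyatlov--Galkowski \cite{DyGa} for general trapping and by Vacossin \cite{Va} for planar obstacles. We take from \cite{Dy} the idea of bounding a Hilbert--Schmidt norm after propagating in both time directions, but we do not use resonance counting.

The decomposition of the propagator into words, and their almost orthogonality, come from Anantharaman--Nonnenmacher \cite{AN} and Nonnenmacher--Zworski \cite{NZ}. Trace formulas for logarithmic times appear in \cite{Fa,JPT,Sc,Mo}; we prove the version that we need. Local Ehrenfest times were used by Rivi\`ere \cite{Ri}. Here they are obtained by changing the operator without changing its spectral shift at one energy.

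The examples of Theorem~\ref{t:lower} rest on the arithmetic responsible for the short periods of quantum cat maps \cite{HB,FND}. We realize a piece of a cat map exactly inside a geodesic flow, using the Abel inversion familiar from the Luneburg lens. The horseshoe is of the anti-integrable type of \cite{AA}.

\section{Asymptotics for general trapped sets}\label{s:general}

\subsection{A change of time}

We use the semiclassical notation of \cite{Zw}, with $h=1/z$. Fix $\Lambda_\la<\Lambda'<\Lambda<\Lambda_0$ and put
\[
T=\Lambda^{-1}\log z,\qquad \mc V(t)=\mu_L(\mc T_\la(t)),\qquad N_R=N\cup\{|m|\leq R\}.
\]
Take a smooth $a_0>0$ on $T^*M$, equal to $1$ outside a compact set, with $a_0^2=1/\la$ on $S^*N$. Let $b$ be a self-adjoint quantization of $a_0-1$, with kernel supported in the interior of some $N_{R_1}\times N_{R_1}$. If $\la\equiv1$ we take $b=0$. Define
\[
\mc L=1+(I+b)(h^2\Delta_g-1)(I+b),\qquad H=\frac{\mc L-1}{2h},\qquad U(t)=e^{-itH},
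\]
and $A(t)=U(-t)AU(t)$. Let $\mc L_0=h^2\Delta_0$, $H_0$, $U_0$ be the free counterparts. We write $\hat f(H)=\int f(t)U(t)\,dt$.

The principal symbol of $hH$ is $p=\frac12a_0^2(|\xi|_g^2-1)$. On $S^*M=p^{-1}(0)$ its flow $\varphi^t$ is a reparametrization of $g^t$, and $\mc T_\la(t)=S^*N\cap\varphi^{-t}(S^*N)$. Since $N$ is convex, $\mc V$ is nonincreasing. Replacing $N$ by any other compact set gives a volume at most $C\mc V(t-C)$.

There are $p_0>0$ and $\Lambda''<\Lambda'$ such that
\begin{equation}\label{e:growth}
\|d\varphi^t\|\leq Ce^{\Lambda''|t|}\quad\text{on }\{|p|<p_0\}.
\end{equation}
Indeed, over $K$ the map $d\varphi^t$ preserves the flag $\rr H_p\subset TS^*M\subset T(T^*M)$. It is trivial on the first and last quotients, and on the middle one it is the symplectic map induced by the geodesic flow. This gives the bound on $K$. By submultiplicativity it extends, with a slightly larger exponent, to orbit segments in a small neighbourhood of $K$. For small $p_0$, any orbit segment in $N_{R_1}$ lies in this neighbourhood except for a bounded time at each end. Outside $N_{R_1}$ the growth is linear.

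\subsection{Propagation estimates}

A \emph{cutoff} is a compactly supported, compactly microlocalized pseudodifferential operator with wavefront set in $\{|p|<p_0\}$. We write $X_1,X_2,\ldots\prec X'$ if, for some $R\geq R_1$ and $E<p_0$, the set $\{m\in N_R,\ |p|\leq E\}$ contains each $\WF(X_j)$ and $X'=I$ microlocally near this set. The sign $\equiv$ means equality modulo $\mc O(h^\infty)$ in operator norm. Cutoffs have trace norm $\mc O(h^{-n-1})$, so such errors do not affect the traces below. All times are bounded by an arbitrary fixed power of $z$.

We use two standard results.

\smallskip\noindent
\emph{Egorov's theorem up to the Ehrenfest time} (\cite{BR}, \cite[\S5.2]{AN}, \cite[\S11.4]{Zw}). Let $X$ be a cutoff and $|t|\leq T/2+C$. By \eqref{e:growth}, $X(t)$ lies modulo $\mc O(h^\infty)$ in a bounded subset of the class $\Psi_\nu$ of operators whose symbols lose $h^{-\nu}$ per derivative, where $\nu=\Lambda'/(2\Lambda)<1/2$. Its full symbol is supported in the image by $\varphi^{-t}$ of any given neighbourhood of $\WF(X)$. The calculus is uniform in the Euclidean end.

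\smallskip\noindent
\emph{Normal form} (\cite[\S12.2]{Zw}). Near a point of $S^*M$ there are symplectic coordinates $(x_0,x',\xi_0,\xi')$ with $p=\xi_0$. They are quantized by a microlocally unitary Fourier integral operator $\mc F$ which conjugates $H$ to $D_{x_0}$. Hence $Z\hat f(H)\equiv Z\mc F^*\hat f(D_{x_0})\mc F$ if $Z$ is microlocalized in the chart and $f$ is supported close to $0$.

\smallskip
The iterated commutators of $H$ with a cutoff are bounded. Hence a product $Y$ of $\mc O(\log z)$ cutoffs and propagators satisfies $\|\jH^kY\jH^{-k}\|\leq C_kh^{-C}$, with $C$ independent of $k$, and with $C=0$ if the number of factors is bounded. If $\WF(Z)\cap S^*M=\emptyset$, then $Z\jH^{-k}=\mc O(h^k)$. So a product containing both $Z$ and $\jH^{-k}$ is $\mc O(h^{k-C})$, and we discard such terms whenever $\jH^{-k}$ with $k$ large, or a rapidly decreasing function of $H$, is present.

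If $f\in C_0^\infty(\rr)$ and $\hat f(0)\neq0$, then $\langle E\rangle^{-2k}\leq C_k\int\langle e\rangle^{-2k}|\hat f(E-e)|^2de$. Therefore
\begin{equation}\label{e:window}
\|Y\jH^{-k}\|_{\HS}^2\leq C_k\sup_{|e|\leq h^{-1/4}}\|Y\hat f(H-e)\|_{\HS}^2+C_kh^{k/4}\|Y\|_{\HS}^2.
\end{equation}

\begin{lem}\label{l:pseudo}
Let $Y$ be a product of $\mc O(\log z)$ operators $X_j(t_j)$, where $|t_j|\leq T+C$ and the $X_j$ belong to a finite set of cutoffs. If $Z,Z'\in\Psi^0$ have disjoint wavefront sets and one of them is a cutoff, then $ZYZ'\equiv0$.
\end{lem}
\begin{proof}
Say that $Z'$ is a cutoff. Take a cutoff $Q$ equal to $I$ near $\WF(Z')$ and to $0$ near $\WF(Z)$. Then $ZYZ'\equiv(-1)^kZ(\ad_Q^kY)Z'$ for each $k$. The calculus of $\Psi_\nu$ gives
\[
\|\ad_Q^kX_j(t)\|=\|\ad_{Q(-t/2)}^kX_j(t/2)\|=\mc O(h^{k(1-2\nu)}).
\]
By the Leibniz rule, $\ad_Q^kY=\mc O(h^{k(1-2\nu)-C}\log^kz)$ with $C$ independent of $k$.
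\end{proof}

A \emph{chain of length $t$} is a product $X_lU(t_l)X_{l-1}\cdots X_1U(t_1)X_0$ with $l=\mc O(\log z)$, $t_j\geq1$, $\sum t_j=t$, and the $X_j$ in a fixed finite set of cutoffs. A set \emph{escapes forward} or \emph{backward} if all its orbits go to infinity in that time direction. A cutoff with wavefront set disjoint from $K$ is a sum
\begin{equation}\label{e:split}
Z_++Z_-+Z_0,
\end{equation}
where $\WF(Z_+)$ escapes forward, $\WF(Z_-)$ escapes backward, and $\WF(Z_0)\cap S^*M=\emptyset$.

\begin{lem}\label{l:prop}
1) If $X_1,X_2\prec X'$ and $t,t'\geq0$, then $X_1U(t)(I-X')U(t')X_2\equiv0$.\\
2) A chain whose length exceeds a fixed constant is $\equiv0$ if $\WF(X_0)$ escapes forward or $\WF(X_l)$ escapes backward.\\
3) Let $\Pi$ be a cutoff equal to $I$ near $K$. There is $t_\Pi$ such that the following holds. If $Y$ is a chain and $Y'$ is obtained from it by inserting $\Pi$ at a time at least $t_\Pi$ from both ends, then $(Y-Y')\jH^{-k}=\mc O(h^{k-C})$.
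\end{lem}
\begin{proof}
1) Take $R'>R$ and $E'>E$ such that $X'=I$ near $\{m\in N_{R'},|p|\leq E'\}$. Take $\chi$ supported in the interior of $N_{R'}$ and equal to $1$ near $N_R$. Since $U(t')X_2$ is localized in $|p|\leq E$, we can replace $I-X'$ by $(1-\chi)Q(1-\chi)$, where $Q=(1-\chi)(I-X')(1-\chi)$ is viewed as an operator on $\rr^{n+1}$. By Duhamel's formula,
\[
(1-\chi)U(t')X_2\equiv-i\int_0^{t'}U_0(t'-s)[H,\chi]U(s)X_2\,ds,
\]
and similarly for $X_1U(t)(1-\chi)$. It thus suffices to show that $ZU_0(s)QU_0(s')Z\equiv0$ for $s,s'\geq0$, where $Z$ is a cutoff on $\rr^{n+1}$ microlocalized in $\{|m|\leq R',|p|\leq E'\}$. For bounded $s,s'$ this follows from Egorov's theorem and the convexity of the ball. If $s$ or $s'$ is large, write $Q=I-(I-Q)$, where $I-Q$ is compactly supported. Both terms are negligible by nonstationary phase in the free propagator.

2) Suppose that $\WF(X_0)$ escapes forward; the other case follows by taking adjoints and reversing time. Take $X'$ with $X_j\prec X'$ for all $j$, and $s$ so large that $\varphi^s(\WF(X_0))$ misses $\WF(X')$. The part of the chain up to time $s$ equals $U(s)Z$, where $Z$ is a cutoff with $\WF(Z)\subset\WF(X_0)$. Since $U(s)Z\equiv(I-X')U(s)Z$, part 1) applies with the next cutoff of the chain.

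3) Write $I-\Pi=(I-X')+(X'-\Pi)$. The first term is handled by 1). Split the second as in \eqref{e:split} and use 2).
\end{proof}

Fix a small $t_*>0$. From now on, test functions $f$ are supported in $|t|\geq t_*$ and have bounded derivatives, unless stated otherwise.

\begin{lem}\label{l:trace}
Let $Z$ be a cutoff with $\WF(Z)\cap K=\emptyset$, and let $Y$ be $I$ or as in Lemma~\ref{l:pseudo}. Then $\Tr(ZY\hat f(H))=\mc O(h^\infty)$.
\end{lem}
\begin{proof}
Each point of $S^*M\setminus K$ has a compact neighbourhood $V$ which escapes in one direction and satisfies $\varphi^t(V)\cap V=\emptyset$ for $|t|\geq t_*$. By a partition of unity we may assume that $\WF(Z)$ lies in the interior of such a set. Take $Z'$ equal to $I$ near $\WF(Z)$ and microlocalized in $V$. By Lemma~\ref{l:pseudo} and cyclicity, $\Tr(ZYU(t))=\Tr(YZ'U(t)Z)+\mc O(h^\infty)$. Finally $Z'U(t)Z\equiv0$, by Egorov's theorem for bounded $t$ and by Lemma~\ref{l:prop} for large $|t|$.
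\end{proof}

Consequently the quantity
\[
\mc W(f):=\Tr(X\hat f(H)),\qquad X\text{ a cutoff equal to $I$ near }K,
\]
is independent of $X$ modulo $\mc O(h^\infty)$.

\subsection{Reduction to the wave trace}

\begin{prop}\label{p:reduce}
There are coefficients $c_j$ with the following property. For each $L$ there are $h$-dependent functions $f_\pm$, supported in $t_*\leq|t|\leq h^{-C}$, with $|\pl^jf_\pm(t)|\leq C_j/|t|$ and $|\hat f_\pm(E)|\leq C_k\langle E\rangle^{-k}$, such that
\[
\Big|s(z)-\sum_{j=0}^Lc_jz^{n+1-j}\Big|\leq\max_\pm|\mc W(f_\pm)|+\mc O(z^{n-L}).
\]
\end{prop}
\begin{proof}
Put $\mc N(F)=\Tr_{\rm bb}(F(H)-F(H_0))$. Let $\theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, and let $\theta_\eps=\theta(\cdot/\eps)$. We first show that, with a suitable normalization of $s$,
\begin{equation}\label{e:invariance}
\lim_{\eps\to0}\mc N(\theta_\eps)=-s(z)\quad\text{for each small }h.
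\end{equation}
For $b=0$ this is the definition of $s$. In general let $H^v$, $0\leq v\leq1$, be defined with $vb$ in place of $b$. Then $\pl_vH^v=c_vH^v+H^vc_v$, where $c_v=b(I+vb)^{-1}$ is of trace class. Hence
\[
\Tr\big(\theta_\eps(H^1)-\theta_\eps(H^0)\big)=2\int_0^1\Tr\big(c_vH^v\theta_\eps'(H^v)\big)\,dv.
\]
The functions $E\theta_\eps'(E)$ are uniformly bounded and tend to $0$ pointwise. So the right-hand side tends to $0$, which proves \eqref{e:invariance}.

The operator $\mc L$ is a black-box perturbation of $\mc L_0$. By Bruneau--Petkov \cite[Theorem~1]{BP}, near the energy $1$ the derivative of the spectral shift function of this pair is a positive measure (a sum of Lorentzians and Dirac masses attached to the resonances) plus a function which is $\mc O(h^{-n-1})$. Thus $\mc N(F)\geq-Ch^{-n}\int F$ for $0\leq F\in C_0^\infty((-1,1))$. Fix $\eps=h^{L+1}$ and put $F_\pm(E)=\theta(E/\eps\mp2)$. Since $F_-\leq\theta_{\eps'}\leq F_+$ for $\eps'\leq\eps$, we get
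\begin{equation}\label{e:sandwich}
\mc N(F_-)-Ch^{L-n}\leq-s(z)\leq\mc N(F_+)+Ch^{L-n}.
\end{equation}

We next localize as in \cite{Ro,DG1}. Let $\mc A$ be a first order operator which vanishes near $N_{R_1}$ and equals $\frac14(m\cdot\nabla+\nabla\cdot m)$ near infinity. Then $S=\mc L-[\mc L,\mc A]$ is compactly supported, and so is its free analogue $S_0$. For $\phi\in C_0^\infty(\rr)$,
\[
\Tr_{\rm bb}\big([\mc L,\mc A]\phi(\mc L)-[\mc L_0,\mc A]\phi(\mc L_0)\big)=0.
\]
Indeed, each trace vanishes when $\mc A$ is cut off to a large ball, and the kernel of $\phi(\mc L)-\phi(\mc L_0)$ decays rapidly in the end. Let $\psi$ be supported close to $1$ and equal to $1$ near $1$. Put $B=S\mc L^{-1}\psi(\mc L)$, and define $B_0$ likewise. Then for smooth $F$,
\begin{equation}\label{e:robert}
\Tr_{\rm bb}\big(\psi(\mc L)F(H)-\psi(\mc L_0)F(H_0)\big)=\Tr(BF(H))-\Tr(B_0F(H_0)).
\end{equation}
Up to $\mc O(h^\infty)$ in trace norm, $B$ is a cutoff equal to $I$ near $K$. The difference between $\mc N(F_\pm)$ and \eqref{e:robert} with $F=F_\pm$ is the black-box trace of a fixed smooth function of $\mc L$ and $\mc L_0$. It has a complete expansion in the powers $h^{j-n-1}$, by the functional calculus \cite[Chapters~8--9]{DS}.

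Let $\zeta\in C_0^\infty((-2t_*,2t_*))$ be even and equal to $1$ on $[-t_*,t_*]$. Put $\varrho=\hat\zeta/2\pi$ and $\Theta=1_{(-\infty,0]}*\varrho$. Then $F_\pm*\varrho=\Theta+\mc O(\eps)$ uniformly, and
\[
F_\pm-F_\pm*\varrho=\hat f_\pm,\qquad f_\pm(t)=(1-\zeta(t))\,k_\pm(\eps t)/t,
\]
with fixed Schwartz functions $k_\pm$. The functions $\hat f_\pm$ are uniformly rapidly decreasing, and cutting $f_\pm$ off at $|t|\sim\eps^{-2}$ has a negligible effect. The traces of $B\Theta(H)$ and $B_0\Theta(H_0)$ have complete expansions, by the short time parametrix \cite[Chapters~10--12]{DS}. The trace of $B_0\hat f_\pm(H_0)$ is $\mc O(h^\infty)$ by Lemma~\ref{l:trace}, and that of $B\hat f_\pm(H)$ is $\mc W(f_\pm)$. It remains to use \eqref{e:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}, part 1)]
Let $X$ be a cutoff equal to $I$ near $K$, and put $G=\hat f_\pm(H)$. For $0\leq t\leq T$, Lemma~\ref{l:trace} gives
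\[
\pl_t\Tr(X(t)XG)=\Tr\big(i[H,X]X(-t)G\big)=\mc O(h^\infty).
\]
Hence $\mc W(f_\pm)=\Tr(AG)+\mc O(h^\infty)$, where $A=X(T/2)X(-T/2)\in\Psi_\nu$. Define $A_1$ in the same way from a cutoff $X'\succ X$. Then $A\equiv A_1^*AA_1$, and so
\[
|\mc W(f_\pm)|\leq C_k\|A_1\jH^{-k}\|_{\HS}^2+\mc O(h^\infty).
\]
By convexity, the symbol of $A_1$ is supported in a fixed compact set. Using \eqref{e:window}, a partition of unity and the normal form, we are reduced to estimating
\[
(2\pi h)^{-n-1}\int|a(x,\xi)|^2|\hat f(\xi_0/h-e)|^2\,dx\,d\xi,\qquad|e|\leq h^{-1/4}.
\]
Here $a$ is bounded, $\varphi^{\pm T/2}$ map its support into a fixed compact set, and $f$ is supported near $0$. The region $|\xi_0|>h^{1/2}$ is negligible. If $|\xi_0|\leq h^{1/2}$, replacing $\xi_0$ by $0$ moves the images under $\varphi^{\pm T/2}$ by $\mc O(h^{1/2-\nu})$. So the expression is at most $Ch^{-n}\mc V(T-C)+\mc O(h^\infty)$. Since $T-C\geq\Lambda_0^{-1}\log z$ for large $z$, Proposition~\ref{p:reduce} gives \eqref{e:general}.
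\end{proof}

\section{Hyperbolic trapped sets}\label{s:hyp}

In this section $K\neq\emptyset$ is hyperbolic, and we fix $0<\beta<\beta_\la$. For an oriented closed geodesic $\gamma$, let $\ell_\gamma$, $\ell_\gamma^\#$, $P_\gamma$ and $\operatorname{ind}\gamma$ be its length, primitive length, linearized Poincar\'e map and Morse index.

\begin{prop}\label{p:short}
1) Let $f$ be supported in $[t-1,t+1]\cap[t_*,\infty)$, with $t=\mc O(\log z)$. Then $\mc W(f)=\mc O(e^{(n\Lambda/2-\beta)t})$. If $\la\equiv1$, then moreover
\begin{equation}\label{e:gutz}
\mc W(f)=\sum_\gamma\frac{\ell_\gamma^\#\,i^{-\operatorname{ind}\gamma}\,e^{iz\ell_\gamma}f(\ell_\gamma)}{|\det(I-P_\gamma)|^{1/2}}+\mc O\big(he^{(n\Lambda/2-\beta)t}\big).
\end{equation}
2) For all cutoffs $X,X'$ and all large $k$,
\[
\|XU(\pm2T)X'\jH^{-k}\|_{\HS}^2\leq Ch^{-n}e^{-2\beta T}.
\]
\end{prop}

\subsection{Decomposition into words}

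We use a time step $\tau\in[\tau_0,2\tau_0]$ and a radius $r$, where $\tau_0$ is large and $r$ is small depending on $\tau_0$. The letter $C_0$ denotes constants \emph{independent of $\tau_0$ and $r$}. Other constants may depend on both.

Let $\{\rho_i\}$ be a maximal $r$-separated subset of $K$, and let $B_i(s)$ be the ball of radius $s$ about $\rho_i$ in $T^*M$. Take cutoffs $\Pi_i$ microlocalized in $B_i(2r)$ such that $\Pi=\sum\Pi_i$ equals $I$ near $K$. Take $\widetilde\Pi_i$ microlocalized in $B_i(4r)$ and equal to $I$ on $B_i(3r)$. All their principal symbols take values in $[0,1]$.

Choose normal form charts centred at the $\rho_i$, uniformly bounded, in which $E^u(\rho_i)$ and $E^s(\rho_i)$ project to $\{d\xi'=0\}$ and $\{dx'=0\}$. Let $\mc F_i$ quantize them, and put
\[
T_{ji}=\mc F_j\widetilde\Pi_jU(\tau)\Pi_i\mc F_i^*.
\]
We only consider pairs for which $\varphi^\tau(B_i(6r))$ meets $B_j(6r)$; otherwise $T_{ji}\equiv0$.

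In the charts, $\varphi^\tau$ preserves $\xi_0$ and commutes with translations in $x_0$. By continuity of $E^u$ and $E^s$, it has a generating function $x_0\theta_0+\psi_{ji}(x',\theta)$ whose Hessian in $(x',\theta')$ is $o(1)$-close, as $r\to0$, to that of $\langle A_{ji}x',\theta'\rangle$. Here $A_{ji}^{-1}$ represents $d\varphi^\tau$ on the unstable space, so that
\[
\|A_{ji}\|\leq\tfrac1{10},\qquad\|A_{ji}^{-1}\|\leq C_0e^{\Lambda'\tau}.
\]
Cutting off its cubic Taylor remainder at scale $r^{1/2}$, we extend $\psi_{ji}$ to $\rr^{2n+1}$ with the same properties and with bounded derivatives of order $\geq2$. Modulo $\mc O(h^\infty)$,
\[
T_{ji}u(x)=(2\pi h)^{-n-1}\iint e^{\frac ih(x_0\theta_0+\psi_{ji}(x',\theta)-\langle y,\theta\rangle)}b_{ji}(x,\theta;h)u(y)\,dy\,d\theta,
\]
where $b_{ji}$ is a compactly supported classical symbol. By unitarity, its principal part is at most $2|\det A_{ji}|^{1/2}$.

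For a word $w=(w_0,\dots,w_l)$ with $l=\mc O(\log z)$, put
\[
T_w=T_{w_lw_{l-1}}\cdots T_{w_1w_0},\qquad D_w=\prod_{k=1}^l|\det A_{w_kw_{k-1}}|.
\]
Let $\mc A_l$ be the set of words for which some $\rho\in S^*M$ satisfies $\varphi^{k\tau}\rho\in B_{w_k}(5r)$ for all $k$.

\begin{lem}\label{l:word}
For each $L$ we have, in $L^2(dx\,d\eta)$,
\[
T_w\big(e^{i\langle\cdot,\eta\rangle/h}\big)(x)=e^{\frac ih(x_0\eta_0+\psi_w(x',\eta))}b_w(x,\eta;h)+\mc O(h^L),
\]
with all terms supported in a fixed compact set. Moreover:\\
1) $\nabla_{x',\eta'}\psi_w$ has bounded derivatives and is $\frac15$-Lipschitz in $(x',\eta')$. The derivatives of $\psi_w$ are $\mc O(l)$.\\
2) $b_w=b_w^0+hb_w^1$, where $b_w^0$ is independent of $h$ and $b_w^0,b_w^1=\mc O(C_0^lD_w^{1/2})$ in $C^\infty$.\\
3) If $w\notin\mc A_l$, then $b_w=0$ for $|\eta_0|\leq h^{1/2}$.\\
4) $\sum_{w\in\mc A_l}D_w\leq CC_0^l\,\mc V(l\tau)$.
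\end{lem}
\begin{proof}
Write $\psi_k=\psi_{w_kw_{k-1}}$. An orbit $(x^k,\xi^k)$ with $x^l=x$ and $\xi^0=\eta$ satisfies $\xi_0^k=\eta_0$ and
\[
(x^{k-1})'=\pl_{\theta'}\psi_k,\qquad(\xi^k)'=\pl_{x'}\psi_k,\qquad x_0^{k-1}=x_0^k+\pl_{\theta_0}\psi_k,
\]
with the derivatives evaluated at $((x^k)',\xi^{k-1})$. The first two equations form a fixed point problem which is $\frac15$-Lipschitz in the supremum norm, jointly in the unknowns and in $(x',\eta')$. So there is a unique solution, and it is $\frac15$-Lipschitz in $(x',\eta')$. Differentiating the equations shows that all its derivatives in $(x',\eta)$ are bounded uniformly in $l$. The derivatives of $x_0^k$ are then $\mc O(l)$. The composed generating function satisfies $\pl_{x'}\psi_w=(\xi^l)'$, $\pl_{\eta'}\psi_w=(x^0)'$ and $\pl_{\eta_0}\psi_w=\sum_k\pl_{\theta_0}\psi_k$. This proves 1).

Apply the factors of $T_w$ one at a time. At step $k$ the phase has a unique critical point in $(y,\theta)$. By 1), the derivatives of the phase in these variables and the inverse of its Hessian are bounded uniformly in $k$. The modulus of the Hessian determinant lies in $[C_0^{-1},C_0]$. Stationary phase thus replaces the amplitude $a$ by
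\[
\sum_{j<L'}h^j(\mc D_{k,j}a)(x^{k-1}(x^k,\eta),\eta)+\mc O\big(h^{L'}\|a\|_{C^{2L'+C}}\big).
\]
Here $\mc D_{k,j}$ is a differential operator of order $2j$ whose coefficients are uniformly bounded in $C^\infty$, and $\mc D_{k,0}$ is a function bounded by $C_0|\det A_{w_kw_{k-1}}|^{1/2}$.

After $l$ steps, a given derivative of the coefficient of $h^j$ is a sum of $\mc O(l^C)$ products of $l$ factors. In each product, all but a bounded number of the factors are undifferentiated functions $\mc D_{k,0}$, and the others are $\mc O(l^C)$. This proves 2), since powers of $l$ are absorbed in $C_0^l$. The remainders are $\mc O(h^{L'-C})$ with $C$ independent of $L'$, so they are $\mc O(h^L)$ for large $L'$.

On the support of $b_w$ the orbit passes through the balls $B_{w_k}(4r)$. Replacing $\eta_0$ by $0$ moves it by $\mc O(l|\eta_0|)$. This gives 3).

For 4), let $\Omega_w$ be the set of $\rho\in S^*M$ with $\varphi^{k\tau}\rho\in B_{w_k}(6r)$ for all $k$. If $w\in\mc A_l$, the orbits with $\eta_0=0$ and with $(x,\eta')$ in a suitable ball of radius $c/l$ start in $\Omega_w$. The map sending $(x,\eta')$ to the initial point is injective. Its Jacobian is $\prod_k|\det(\pl x^{k-1}/\pl x^k)|\geq C_0^{-l}D_w$, where the derivatives are taken at fixed $\eta$. Thus $D_w\leq CC_0^l\mu_L(\Omega_w)$. The sets $\Omega_w$ lie in $\mc T_\la(l\tau)$, and each point belongs to at most $C_0^{l+1}$ of them.
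\end{proof}

We fix $\tau_0$ so large that $C_0^l\mc V(l\tau)\leq Ce^{-\beta l\tau}$ for the finitely many constants $C_0$ which occur below. This is possible by \eqref{e:escape}.

\begin{proof}[Proof of Proposition~\ref{p:short}]
1) For bounded $t$, both statements follow from the trace formula for nondegenerate closed orbits \cite{DuGu,CRR}. Let $t$ be large. By a partition of unity we may assume that $\hat f(H)=U(t)\hat f_1(H)$, with $f_1$ supported close to $0$. Write $t=l\tau$. We claim that
\[
\mc W(f)=\Tr\big((U(\tau)\Pi)^l\hat f_1(H)\big)+\mc O(h^\infty).
\]
Taking $X=\Pi$ in the definition of $\mc W$, the difference is the sum over $1\leq j<l$ of the traces of
\[
U((l-j)\tau)(I-\Pi)(U(\tau)\Pi)^j\hat f_1(H).
\]
Here $I-\Pi$ can be replaced by a cutoff microlocalized away from $K$, and hence by the terms $Z_\pm$ of \eqref{e:split}. Write $Z_\pm\equiv Z'_\pm Z_\pm$, where $\WF(Z'_\pm)$ escapes in the same direction. By cyclicity we obtain integrals of traces of chains of length at least $t-1$, with ends $Z_\pm$ and $Z_\pm'$. They are negligible by Lemma~\ref{l:prop}, which proves the claim.

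There are only $\mc O(h^{-C})$ words. So $\mc W(f)$ is, up to any given power of $h$, the sum over the words with $w_l=w_0$ of
\[
\Tr\big(T_w\hat f_1(D_{x_0})\big)\simeq(2\pi h)^{-n-1}\int e^{\frac ih(\psi_w(x',\eta)-\langle x',\eta'\rangle)}b_w(x,\eta;h)\hat f_1(\eta_0/h)\,dx\,d\eta.
\]
Only $w\in\mc A_l$ matter. By Lemma~\ref{l:word}, the phase has a unique, uniformly nondegenerate critical point in $(x',\eta')$. Call the critical value $S_w(\eta_0)$. Apply stationary phase, substitute $\eta_0=hE$, and use $S_w(hE)/h=S_w(0)/h+S_w'(0)E+\mc O(hlE^2)$. We get
\[
e^{iS_w(0)/h}c_w+\mc O(hC_0^lD_w^{1/2}),\qquad c_w=\mc O(C_0^lD_w^{1/2}),
\]
with $c_w$ independent of $h$. Since $D_w^{-1}\leq C_0^le^{n\Lambda't}$,
\[
\sum_{w\in\mc A_l}C_0^lD_w^{1/2}\leq CC_0^le^{n\Lambda't/2}\mc V(t)\leq Ce^{(n\Lambda/2-\beta)t}.
\]
This proves the upper bound. If $\la\equiv1$, fix $t$ and $f$ and let $h\to0$. By the usual trace formula, $\sum_we^{iS_w(0)/h}c_w$ differs by $\mc O(h)$ from the sum in \eqref{e:gutz}. Both are finite trigonometric sums in $1/h$, so they are identical. This gives \eqref{e:gutz}.

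2) We treat the sign $+$; for the other sign, replace $H$ by $-H$. Write $2T-2t_\Pi=l\tau$. By Lemma~\ref{l:prop} we may replace $U(2T)$ by $U(t_\Pi)\big(\sum_wU_w\big)U(t_\Pi)$, where
\[
U_w=\Pi_{w_l}U(\tau)\Pi_{w_{l-1}}\cdots U(\tau)\Pi_{w_0}\equiv\Pi_{w_l}\mc F_{w_l}^*T_w\mc F_{w_0}.
\]
The operator $\jH^kX'\jH^{-k}$ is bounded. By \eqref{e:window} it is therefore enough to estimate $\|\sum_wU_wG\|_{\HS}^2$, where $G=\hat f_1(H-e)$, $|e|\leq h^{-1/4}$, and $f_1$ is supported close to $0$. Lemma~\ref{l:word} and Plancherel's theorem give
\[
\sum_w\|U_wG\|_{\HS}^2\leq Ch^{-n}C_0^l\sum_{w\in\mc A_l}D_w+\mc O(h^L).
\]

Now suppose that $d(\rho_{w_j},\rho_{w_j'})>5r$ for some $j$. The inner product of $U_wG$ and $U_{w'}G$ is an integral of $\Tr(U_wU(s)U_{w'}^*)$ over small $s$. If $j\tau\leq T$, then $U_wU(s)U_{w'}^*$ contains the factor $\Pi_{w_j}Y\Pi_{w'_j}^*(-s)$, with $Y$ as in Lemma~\ref{l:pseudo}. Otherwise $(l-j)\tau\leq T$, and $U_{w'}^*U_w$ contains a factor $\Pi_{w_j'}^*Y\Pi_{w_j}$ of the same kind. In both cases the inner product is $\mc O(h^\infty)$.

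For each $w$, at most $C_0^{l+1}$ words $w'$ remain. Hence $\|\sum_wU_wG\|_{\HS}^2\leq Ch^{-n}C_0^l\mc V(l\tau)+\mc O(h^L)\leq Ch^{-n}e^{-2\beta T}$.
\end{proof}

\subsection{Long times}

Beyond time $2T$, the bound on the trace stops growing. The direct argument splits off two propagators of length $2T$, which requires $t\geq4T$. To reach $t\geq2T$ we let the two factors overlap.

\begin{prop}\label{p:long}
If $f$ is supported in $[t-1,t+1]$ and $2T+1\leq t\leq h^{-C}$, then $\mc W(f)=\mc O(h^{-n}e^{-2\beta T})$.
\end{prop}
\begin{proof}
Take cutoffs $X_1\prec\dots\prec X_5$, with $X_1=I$ near $K$. We claim that for $X,X'\in\{X_1,X_2\}$ and $v\geq T$,
\begin{equation}\label{e:zigzag}
XU(v)X'\equiv XU(T)X_5U(v-2T)X_3U(T)X'.
\end{equation}
Lemma~\ref{l:prop} gives $XU(v)X'\equiv XU(v-T)X_3U(T)X'$. If $v\geq2T$, it also allows us to insert $X_5$. Otherwise put $v'=2T-v\in(0,T]$. By Lemmas~\ref{l:prop} and~\ref{l:pseudo},
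\[
U(-v')X_3U(T)X'\equiv X_3(v')X_4U(T-v')X'\equiv X_5X_3(v')X_4U(T-v')X'.
\]
The last expression is $\equiv X_5U(-v')X_3U(T)X'$, which proves \eqref{e:zigzag}.

For $s\in\operatorname{supp}f$ we have $X_1U(s)X_1\equiv(X_1U(T)X_2)(X_2U(s-T)X_1)$. Apply \eqref{e:zigzag} to both factors, take the trace, and integrate against $f$. By cyclicity,
\[
\mc W(f)=\Tr\big(Y_1U(-T)Y_2U(-3T)\hat f(H)\big)+\mc O(h^\infty),\qquad Y_j=X_3U(T)X_j^2U(T)X_5.
\]
Since $|\hat f(E)|\leq C_k\langle E\rangle^{-2k}$, this is bounded by $C_k\|Y_1^*\jH^{-k}\|_{\HS}\|Y_2\jH^{-k}\|_{\HS}$. The factors $X_j^2$ can be removed by part 3) of Lemma~\ref{l:prop}, and Proposition~\ref{p:short} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}, part 2)]
If $K=\emptyset$, use part 1). Otherwise choose $\beta<\beta_\la$ with $\beta/\Lambda>\beta_\la/\Lambda_0$ and $\beta\neq n\Lambda/2$. Apply Proposition~\ref{p:reduce} with $L=n$, and cut $f_\pm$ into pieces of unit length. Negative times reduce to positive ones by complex conjugation. Since $h^{-n}=e^{n\Lambda T}$, Propositions~\ref{p:short} and~\ref{p:long} give
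\[
|\mc W(f_\pm)|\leq C\sum_{1\leq t\leq h^{-C}}\frac1t\,e^{(n\Lambda/2-\beta)\min(t,2T)}\leq C+Cz^{n-2\beta/\Lambda}\log z.
\]
By \eqref{e:escape}, the last term is $\mc O(z^n\mc V(2\Lambda_0^{-1}\log z))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dim}]
For the first statement, take $\la\equiv1$ and decrease $\Lambda_0$ slightly. In curvature $-1$ we have $\Lambda_{\max}=1$ and $P(J^u)=\delta-n$, see \cite[Appendix~B]{DG2}.

Let $n=1$. The average $\bar J$ of $-J^u$ over a long time interval is positive and cohomologous to $-J^u$. Choose $\la$ with $\bar J\leq\la\leq(1+\eps)\bar J$ on $K$. Then $\Lambda_\la\leq1$. By Young's dimension formula \cite{Yo1}, an ergodic measure $\mu$ on $K$ has dimension $1+2h_\mu(g^1)/\int\bar J\,d\mu$, and this is at most $1+2\delta$. So \eqref{e:escape} gives $\beta_\la\geq(1-\delta)/(1+\eps)$. Apply \eqref{e:double} with $\Lambda_0=1+\eps$.
\end{proof}

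\section{Lower bounds for the remainder}\label{s:lower}

Here $\la\equiv1$. Let $f$ be supported in $[t_*,\infty)$, and let $Q$ be a polynomial. By \eqref{e:robert},
\begin{equation}\label{e:test}
\mc W(f)=\int\big(s(v)-Q(v)\big)\,\pl_v\Big[\psi(h^2v^2)\hat f\Big(\frac{h^2v^2-1}{2h}\Big)\Big]dv+\mc O(h^\infty).
\end{equation}
The polynomial contributes $\mc O(h^\infty)$ because all moments of $\hat f$ vanish. It therefore suffices to bound $\mc W(f)$ from below.

\subsection{An exactly solvable return map}

Recall that the trajectories of $\frac12|\dot q|^2+V(q)$ at energy $\mc E$ are the geodesics of $2(\mc E-V)|dq|^2$, with the same symplectic structure.

\begin{lem}\label{l:abel}
Consider a particle on the line reflected by a smooth potential $V$, with $V'>0$ near the turning point of energy $E^0$. Let $D\in C_0^\infty((E^0-\eta,E^0+\eta))$, with $\eta$ and $\eta^{1/2}\|D'\|_\infty$ small. There is a smooth $\widetilde V$, increasing near the turning point, with
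\[
\|\widetilde V-V\|_{C^1}\leq C\eta^{1/2}\|D'\|_\infty,
\]
which delays the reflection at each energy $E$ near $E^0$ by exactly $D(E)$. The part of $\widetilde V$ below a level $E$ depends only on the restriction of $D$ to $(-\infty,E]$, and $\widetilde V=V$ below the level $E^0-\eta$.
\end{lem}
\begin{proof}
Define $\widetilde V$ through its inverse function:
\[
\widetilde V^{-1}=V^{-1}+v,\qquad v(e)=\frac1{\sqrt2\,\pi}\int_{-\infty}^e\frac{D(E)}{\sqrt{e-E}}\,dE.
\]
Then $|v|+|v'|\leq C\eta^{1/2}\|D'\|_\infty$. The delay is $\sqrt2\int_{-\infty}^Ev'(e)(E-e)^{-1/2}de$, which equals $D(E)$ by Abel's formula.
\end{proof}

By taking $\eta$ small, we can thus prescribe any germ of delay which vanishes at $E^0$. Put $\sB=I+\frac1{10n}\mathbf 1\mathbf 1^T$, where $\mathbf 1=(1,\dots,1)\in\rr^n$.

\begin{lem}\label{l:model}
There is a metric $g^0=w\,dr^2+k$ on a tube $(-r_0,r_0)\times S^1\times B^{n-1}$, where $w>0$ is a function and $k$ is a metric on $S^1\times B^{n-1}$ independent of $r$, with the following properties.\\
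1) The curve $\gamma_0=\{0\}\times S^1\times\{0\}$ is a geodesic. It has a Poincar\'e section with centred coordinates $(x,u)\in\rr^{2n}$ and symplectic form $du\wedge dx$. The Jacobi field $\pl_r$ corresponds to a positive multiple of $\sum_j\pl_{x_j}$.\\
2) Let $F(x)=\sum_{j=1}^nF_j(x_j)+F_0(x_1+\dots+x_n)$, where the $F_j'$ are supported in $(-\eta,\eta)$, and $\eta$ and $\eta'=\eta^{1/2}\max_j\|F_j''\|_\infty$ are small. There is a metric $g_F$ with $\|g_F-g^0\|_{C^1}\leq C\eta'$, equal to $g^0$ near a fixed arc of $\gamma_0$ ending at the section, whose return map on a fixed neighbourhood of $0$ is
\begin{equation}\label{e:henon}
\mc P_F(x,u)=(x+\sB^{-1}u',u'),\qquad u'=u+\nabla F(x).
\end{equation}
3) Changing $F_1',\dots,F_n'$ on a compact subset of $(0,\eta)$ does not affect the first turn of the geodesic which starts at $(0,0)$.
\end{lem}
\begin{proof}
A scaling $(x,u)\mapsto(cx,u/c)$ multiplies $\sB^{-1}$ by $c^2$, so we may ignore a positive factor in front of it.

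\smallskip\noindent\emph{The case $n\geq2$.}
Use coordinates $(q_0,\dots,q_n)$ with basis $e_0,\dots,e_n$, and put $r=q_n$. Let $V=V(q_0)$ be a single well with $V=q_0$ for $q_0\geq-1$. Applying Lemma~\ref{l:abel} to its left wall, we make the period of oscillation a constant $T_*$ for energies near $1$. Let $\gamma_0$ be a trajectory in the $(q_0,q_1)$-plane with vertical energy $1$ and small horizontal velocity $ce_1$. It is closed in the quotient by the translation $cT_*e_1$, and the Jacobi metric has the required form near it.

Put $G_1=\dots=G_n=G=(11n)^{-1/2}$ and $G_0=(10/11)^{1/2}$. Choose an orthonormal basis $v_0,\dots,v_n$ in which $e_0=(G_0,G,\dots,G)$ and $e_n=n^{-1/2}(-nG,G_0,\dots,G_0)$. In $q_0\geq0$ the motion separates in the variables $y_j=\langle v_j,q\rangle$. The partial energies $E_j=\frac12\dot y_j^2+G_jy_j$ are conserved, and $\dot y_j=G_j(t_j-t)$, where $t_j$ is the turning time of $y_j$. For small $c$, all the turning points of $\gamma_0$ lie in $q_0>0$.

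On the section $\{q_0=0,\dot q_0>0\}$, let $x_j$ and $u_j$, $1\leq j\leq n$, be the deviations of $E_j$ and $t_j-t_0$ from their values on $\gamma_0$. The deviation of $E_0$ is $-\sum x_j$. The symplectic form is $\sum_{j=0}^ndt_j\wedge dE_j=du\wedge dx$. A translation by a vector $\mathbf d$ adds $G_j\langle v_j,\mathbf d\rangle$ to $E_j$ and does not change $u$. Taking $\mathbf d=e_n$ gives 1).

One period translates the parabola by $T_*$ times the horizontal velocity, whose component along $v_j$ is $G_j(t_j-\sum_iG_i^2t_i)$. So the return map adds
\[
T_*G^2(I-G^2\mathbf 1\mathbf 1^T)u=T_*G^2\sB^{-1}u
\]
to $x$ and preserves $u$. Now apply Lemma~\ref{l:abel} to each of the potentials $G_jy_j$, in the part $q_0>0$ of the tube. The motion remains separated. Delay $y_j$ by $F_j'(x_j)$ for $j\geq1$, and delay $y_0$ by $-F_0'(\sum x_j)$. This replaces $u$ by $u+\nabla F(x)$, which gives 2). Part 3) follows from the last statement of Lemma~\ref{l:abel}.

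\smallskip\noindent\emph{The case $n=1$.}
Take a ray in the flat plane which is reflected obliquely by a potential wall $V(q_0)$, with $V=0$ for $q_0\leq0$ and $V'>0$ for $q_0>0$. Fix a point $o$ to the left of the incoming ray, whose foot on the ray lies before the wall. Describe nearby oriented lines by the deviations $x$ of their signed distance from $o$ and $y$ of their angle. The symplectic form is $dy\wedge dx$. The corresponding Jacobi field is $x+sy$, where $s$ is arclength from the foot. Close up a tube around the ray by an orientation preserving isometry of its flat ends.

The return map is a reflection composed with translations depending only on the angle, so it has the form $(x,y)\mapsto(-x+\omega(y),-y)$ with $\omega(0)=0$. Applying Lemma~\ref{l:abel} to the wall, we arrange that $\omega(y)=y$ near $0$.

Next write the flat metric in polar coordinates about $o$ as $e^{-2\varrho}(d\varrho^2+d\theta^2)$. This is the Jacobi metric of the potential $-\frac12e^{-2\varrho}$ at energy $0$. The radial energy is an increasing function of $x$, and a radial delay rotates the outgoing line about $o$. By Lemma~\ref{l:abel} we can insert at the foot a rotationally symmetric lens acting near $0$ by $y\mapsto y+4x$. This defines $g^0$. A second application of the lemma changes the action to $y\mapsto y+4x+F'(x)$. On a section before the lens, put $u=y+2x$. The return map is then $u'=u+F'(x)$, $x\mapsto x+u'$. This gives 2) and 3).

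It remains to find the coordinate $r$. For $g^0$, the points $(x,0)$ give a family of closed geodesics. Its Jacobi field $\mc J$ equals $1+2|s|$ on the flat parts, and we claim that it is positive everywhere. In the lens and in the wall there is a Killing field, whose normal component $j$ is a Jacobi field with a single zero. We normalize it so that $j=s$ on both sides of the lens, and so that $j=-1$ before the wall and $j=1$ after it. The Wronskian $\mc Jj'-\mc J'j$ equals $1$ and $2$ respectively, so $\mc J>0$ at the zero of $j$. By Sturm's theorem, $\mc J$ has at most one zero on each side of this point, and hence it has none. Thus the closed geodesics foliate a neighbourhood of $\gamma_0$. In the coordinates given by the leaves and their orthogonal trajectories, $g^0$ has the required form.
\end{proof}

\subsection{A horseshoe in $\rr^{n+1}$}

Let $\chi\geq0$ be a nonzero smooth function on $S^1$, supported in the arc of Lemma~\ref{l:model}. Let $d$ be the Euclidean norm on the factor $(-r_0,r_0)\times B^{n-1}$ of the tube. Replace $k$ by
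\[
k_r=(1+\chi rd^2)k,\qquad\text{so that}\quad\pl_rk_r=\chi(d^2+2r^2)k\geq0.
\]
Embed $S^1\times B^{n-1}$ in $S^n$ and glue $k_r$ to $e^rg_{S^n}$ by a partition of unity on $S^n$. Continue this family of metrics increasingly in $r$, to small and to large round spheres, and extend $w$. We obtain a metric $g^1=w\,dr^2+k_r$ on $\rr^{n+1}$, with polar radius $r+R_*$, which is Euclidean near $0$ and near infinity. It is unchanged on a thin closed tube around $\gamma_0$, and $\pl_rk_r>0$ outside this tube.

The only trapped geodesic of $g^1$ is $\gamma_0$, with its two orientations. Indeed, along a geodesic $(r(t),\omega(t))$,
\[
\frac d{dt}(w\dot r)=\tfrac12\pl_rw\,\dot r^2+\tfrac12\pl_rk_r(\dot\omega,\dot\omega).
\]
For large $C$, the function $\Xi=(r+R_*)e^{Cr}w\dot r$ therefore satisfies $\dot\Xi\geq c\,\Xi^2$ along a bounded geodesic, so it vanishes identically. Then $\pl_rk_r(\dot\omega,\dot\omega)=0$, and the geodesic stays in the thin tube. It must wind around the tube and cross $\{\chi>0\}$, where $d=0$. So it is $\gamma_0$.

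We now create the horseshoe. Let $\kappa$ be a large integer and $J=\lfloor\kappa^{\delta/n}\rfloor$. Take a smooth odd function $\sff$ with
\[
\sff(x+1)=-\sff(x),\quad|\sff'|\leq1,\quad\sff(x)=x\text{ for }|x|\leq\tfrac13,\quad\tfrac13\leq\sff\leq\tfrac12\text{ on }[\tfrac13,\tfrac23].
\]
Let $\sff_0$ equal $\sff$ on $[1,2J]$, $1-x$ for $x\leq1$, and $x-2J$ for $x\geq2J$. Take $\phi\in C_0^\infty((-\frac12,\frac12))$ equal to $1$ on $[-\frac13,\frac13]$. For $\sigma=(\sigma_+,\sigma_-)$ put
\[
\sff_\sigma(x)=\sff_0(x)+\sum_{m=1}^{2J}\sigma_{\pm}\phi'(x-m),
\]
with the sign $+$ for even $m$ and $-$ for odd $m$. We keep $\sigma$ in a disc on which the sum has $C^1$ norm at most $\frac1{10}$. Let $0\leq\zeta\in C_0^\infty((-1,1))$ equal $1$ near $0$. Define $F$ by $F(0)=0$ and
\[
F_j'(x)=\kappa\alpha\,\sff_\sigma(x/\alpha)\zeta(x/\eta)\quad(j\geq1),\qquad F_0'(x)=\frac{\kappa\alpha}{10n}\,\sff(x/\alpha)\zeta(x/\eta).
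\]
The parameters are chosen in the following order: $\kappa$ large, $\eta$ small, $R\gg\kappa J$, and $\alpha$ small. Note that $\|F_j''\|_\infty\leq C\kappa$.

Let $g_\sigma$ be obtained from $g^1$ by two changes. We add $g_F-g^0$, cut off to a fixed neighbourhood of $\gamma_0$. We also multiply the term $\chi rd^2$ by $1-\zeta(d/R\alpha)$, which removes it very close to $\gamma_0$.

\begin{lem}\label{l:horseshoe}
The trapped set of $g_\sigma$ is hyperbolic. Up to time reversal, its orbits correspond bijectively to the bounded solutions $(x_k)_{k\in\mathbb Z}$ of
\begin{equation}\label{e:rec}
\kappa^{-1}\big(\sB(x_{k+1}-2x_k+x_{k-1})\big)_j=\sff_\sigma(x_{k,j})+\frac1{10n}\sff\Big(\sum_ix_{k,i}\Big),
\end{equation}
where $\alpha x_k$ is the $x$-coordinate of the $k$-th crossing of the section. These solutions are coded by the full shift on the alphabet $\{1,\dots,2J\}^n$, and they do not depend on $\sigma$. As $\kappa\to\infty$, we have $\dim_HK\to2\delta+1$ and $n+P(J^u)/\Lambda_{\max}\to\delta$.
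\end{lem}
\begin{proof}
The metric $g_\sigma$ is $C^1$-close to $g^1$, and a limit of trapped geodesics is trapped. So the trapped geodesics of $g_\sigma$ stay in an arbitrarily small fixed neighbourhood of $\gamma_0$ in phase space, up to orientation. There the return map is $\mc S\circ\mc P_F$, where $\mc S$ is the effect of the term containing $\chi$. Uniformly in $R$ and $\alpha$, we have $\mc S(v)=v+\mc O(|v|^2)$, and $\mc S(v)=v$ for $|v|\leq cR\alpha$.

As $\alpha\to0$, the map $\mc S$ converges uniformly to the corresponding map $\mc S^1$ for $g^1$. Extend $\Upsilon=\sum u_j$ along the arc as a homogeneous first integral of $g^0$. By Lemma~\ref{l:model}, its Hamiltonian vector field along $\gamma_0$ is a positive multiple of the lift of $\pl_r$. So along the $g^1$-geodesic with data $v$,
\[
\dot\Upsilon=c\chi\,\pl_r(rd^2)+\mc O(|v|^3),\qquad c>0.
\]
A nonzero Jacobi field cannot vanish on an interval. Hence $\Upsilon(\mc S^1v)\geq\Upsilon(v)+c'|v|^2$ for small $v$. Also $\pl_jF\to\kappa|x_j|\zeta(x_j/\eta)\geq0$ uniformly. Thus $\Upsilon$ is nondecreasing for the limiting return map, and each orbit which stays in our neighbourhood tends to $0$ in both directions. Then $\Upsilon$ is constant on this orbit, and the orbit is $0$. By compactness, the trapped set of $\mc S\circ\mc P_F$ shrinks to $0$ as $\alpha\to0$.

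Let $(\tilde x_k,u_k)$ be a trapped orbit, and put $X=\sup_k|\tilde x_k|_\infty$. Up to errors quadratic in $\sup_k|(\tilde x_k,u_k)|$, we have $u_{k+1}=\sB(\tilde x_{k+1}-\tilde x_k)$ and $\nabla F(\tilde x_k)=u_{k+1}-u_k$. So $|u_k|+|\nabla F(\tilde x_k)|\leq CX$, with $C$ independent of $\kappa$. On the other hand, $|\nabla F(x)|_\infty\geq\kappa(|x|_\infty-(2J+1)\alpha)$ in the region where $\zeta=1$. It follows that $X\leq3J\alpha$. Since $R\gg\kappa J$, the map $\mc S$ acts trivially along the orbit, and $x_k=\tilde x_k/\alpha$ solves \eqref{e:rec}. The same estimate shows that every bounded solution of \eqref{e:rec} arises in this way.

The left-hand side of \eqref{e:rec} is $\mc O(J/\kappa)=o(1)$. So $|\sff_\sigma(x_{k,j})|\leq\frac1{10}$, and $x_{k,j}$ is within $\frac1{10}$ of an integer $m_{k,j}\in[1,2J]$. There $\sff_\sigma(x)=(-1)^{m_{k,j}}(x-m_{k,j})$. Conversely, for a given sequence $(m_k)$, solving \eqref{e:rec} for this linear term defines a contraction, so there is exactly one solution.

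The linearization of \eqref{e:rec} is $\dot x_{k+1}+\dot x_{k-1}=M_k\dot x_k$, where the singular values of $M_k$ lie in $[\kappa/2,2\kappa]$. Hence $K$ is hyperbolic, and each unstable vector is expanded by a factor in $[\kappa/C,C\kappa]$ per turn. Two points whose codes first differ at $|k|=l$ are, up to constants, at a distance between $(C\kappa)^{-l}$ and $(\kappa/C)^{-l}$. The entropy per turn is $n\log(2J)$. For small $\alpha$, the return times are arbitrarily close to a constant $\ell_0$. Therefore
\begin{gather*}
\ell_0\Lambda_{\max}=\log\kappa+\mc O(1),\qquad\ell_0P(J^u)=n\log(J/\kappa)+\mc O(1),\\
\dim_HK=1+\frac{2n\log(2J)}{\log\kappa+\mc O(1)}.\qedhere
\end{gather*}
\end{proof}

\subsection{The lengths of closed geodesics}

Let $\mc D$ be a ball of radius $CJ\alpha$ in the section which contains the horseshoe. On $\mc D$ the return map is $\mc P_F$. The differential of the return time is the difference between the pullback of the Liouville form by $\mc P_F$ and the Liouville form itself. Moreover
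\[
\mc P_F^*(u\,dx)-u\,dx=d\big(F(x)+\tfrac12\langle\sB^{-1}u',u'\rangle\big).
\]
So a closed geodesic which makes $l$ turns has length
\begin{equation}\label{e:length}
\ell_\gamma=l\ell_0+\sum_{k=1}^l\Big(F(\alpha x_k)+\frac{\alpha^2}2\langle\sB(x_{k+1}-x_k),x_{k+1}-x_k\rangle\Big).
\end{equation}
We now let $\ell_0$ denote the constant in this formula. It is independent of $\sigma$ by part 3) of Lemma~\ref{l:model}. Hence
\begin{equation}\label{e:sigma}
\ell_\gamma(\sigma)=\ell_\gamma(0)+\kappa\alpha^2(n_+\sigma_++n_-\sigma_-),
\end{equation}
where $n_+$ and $n_-$ count the even and the odd entries $m_{k,j}$ in the code of $\gamma$. The quantities $\det(I-P_\gamma)$ and $\operatorname{ind}\gamma$ do not depend on $\sigma$.

Call $\gamma$ \emph{even} if $n_-=0$. Define $\mu>1$ by $\mu+\mu^{-1}=\kappa+2$, and for $q\in\mathbb N$ put
\[
D_q=(\mu-\mu^{-1})(\mu^q-\mu^{-q}),\qquad z_q=40\pi nD_q/\alpha^2\asymp\mu^q.
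\]

\begin{lem}\label{l:phase}
All the even closed geodesics with $2q$ turns have the same value of $i^{-\operatorname{ind}\gamma}e^{iz_q\ell_\gamma}$, and they satisfy $|\det(I-P_\gamma)|^{1/2}=(\mu^q-\mu^{-q})^n$.
\end{lem}
\begin{proof}
Near a point $m$ with even entries,
\[
F(\alpha x)=\alpha^2\big(\tfrac\kappa2\langle\sB(x-m),x-m\rangle+c\big),
\]
where $c$ is independent of $m$ because a primitive of $\sff$ has period $2$. So \eqref{e:rec} becomes $\mathsf Cx=\kappa m$, where $(\mathsf Cx)_k=(\kappa+2)x_k-x_{k+1}-x_{k-1}$ on $\mathbb Z/2q\mathbb Z$. The solution of this linear equation satisfies $x-m=\mc O(J/\kappa)$, so it is indeed the solution of \eqref{e:rec}. The multipliers per turn are $\mu^{\pm1}$, which gives the determinant. By \eqref{e:length},
\[
\ell_\gamma=2q(\ell_0+c\alpha^2)+\alpha^2\Big(\frac\kappa2\langle\sB m,m\rangle-\frac{\kappa^2}2\langle\sB\mathsf C^{-1}m,m\rangle\Big).
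\]
A direct computation gives
\[
(\mathsf C^{-1})_{k,k+j}=\frac{\mu^{q-j}+\mu^{j-q}}{D_q},\qquad0\leq j\leq2q.
\]
All the numbers $\mu^j+\mu^{-j}$ are integers, and therefore so is $D_q$. Since $10n\sB$ has integer entries, the last bracket in $\ell_\gamma$ belongs to $(20nD_q)^{-1}\mathbb Z$. So $e^{iz_q\ell_\gamma}$ does not depend on $m$.

Trivialize the normal bundle of the geodesics near $\gamma_0$. The linearized flow then defines a continuous lift of $d\mc P_F$, over $\mc D$, to the universal cover of the symplectic group. The Morse index of a closed geodesic is the Conley--Zehnder index of the product of these lifts along it. Now $d\mc P_F$ is a continuous function of $\nabla^2F$, which ranges in the contractible space of symmetric matrices. Since $\mc D$ is connected, the lift is also a function of $\nabla^2F$ alone. Along even geodesics $\nabla^2F=\kappa\sB$, so their indices agree.
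\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
1) We may assume that $\eps<2\delta-n$. Take $0\leq\phi_1\in C_0^\infty((\frac12,1+\frac1{4n}))$ equal to $1$ near $1$, and put $f_q(t)=\phi_1(t/2q\ell_0)$. Let $\Sigma_q(\sigma)$ be the sum in \eqref{e:gutz} for the metric $g_\sigma$, with $f=f_q$ and $z=z_q$. It is continuous in $\sigma$, and the number of its terms is bounded by a power of $z_q$.

Let $\omega\geq0$ be any smooth function of $\sigma$ with compact support and integral $1$, and consider
\[
\int\Sigma_q(\sigma)\,e^{-2inq\,z_q\kappa\alpha^2\sigma_+}\,\omega(\sigma)\,d\sigma.
\]
By \eqref{e:sigma} and integration by parts, the terms with $(n_+,n_-)\neq(2nq,0)$ contribute $\mc O(z_q^{-\infty})$. The remaining terms are the even geodesics with $2q$ turns. They have $J^{2nq}$ codes, and by Lemma~\ref{l:phase} they add up without cancellation. So for large $q$ the modulus of the integral exceeds
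\[
c\,J^{2nq}\mu^{-nq}\geq c'z_q^{2\delta'-n},\qquad\delta'=\frac{n\log J}{\log\mu},
\]
with $c'>0$ independent of $\omega$. Consequently, for each $q_0$ the open set
\[
\bigcup_{q\geq q_0}\big\{\sigma:|\Sigma_q(\sigma)|>c'z_q^{2\delta'-n}\big\}
\]
is dense. By Baire's theorem, some $\sigma$ belongs to all of these sets. We fix this $\sigma$ and take $g=g_\sigma$.

Choose $\Lambda$ and $\beta$ close to $\Lambda_{\max}$ and $-P(J^u)$, and sum \eqref{e:gutz} over unit intervals. By the estimates in the proof of Lemma~\ref{l:horseshoe}, at $z=z_q$ we have
\[
\mc W(f_q)-\Sigma_q(\sigma)=\mc O\big(z_q^{-1+(1+\frac1{4n})(2\delta-n+o(1))}\big)=\mc O\big(z_q^{2\delta-n-1/2}\big),
\]
where $o(1)$ refers to $\kappa\to\infty$. Since $\delta'\to\delta$, for large $\kappa$ we get $|\mc W(f_q)|\geq z_q^{2\delta-n-\eps/2}$ for infinitely many $q$. The total variation of $\hat f_q$ is $\mc O(\log z_q)$. So \eqref{e:test} rules out $s(z)-Q(z)=\mc O(z^{2\delta-n-\eps})$. The other assertions are contained in Lemma~\ref{l:horseshoe}.

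2) Let $M=(\rr\times S^n)/\{\pm1\}$ with the metric $dr^2+a(r)^2g_{S^n}$. Here $a$ is even, $a'>0$ for $r>0$, $a=\cosh r$ near $0$, and $a-r$ is constant for large $r$. Then $K=\{r=\dot r=0\}$. Near $r=0$, unit speed geodesics satisfy $\pl_t^2\sinh r=\sinh r$. This gives $\Lambda_{\max}=1$ and $\mu_L(\mc T(t))=\mc O(e^{-t})$.

All the geodesics in $K$ are closed with length $\pi$, and $K$ is a clean fixed point set of $g^\pi$ of dimension $2n-1$. It is connected if $n\geq2$; if $n=1$, its two components contribute equally to the trace. Let $f$ be supported near $\pi$, with $f(\pi)=1$. The trace formula for clean fixed point sets \cite[Theorem~4.5]{DuGu} gives $|\mc W(f)|\sim cz^{n-1}$ with $c>0$. By \eqref{e:test}, $s(z)-Q(z)$ is not $o(z^{n-1})$.
\end{proof}

\end{document}
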